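\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Asymptotic stability of homogeneous Navier-Stokes flows with sources and sinks on the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(-1)$-homogeneous axisymmetric no-swirl solutions of the stationary Navier-Stokes equations in three dimensions form a four-parameter family. Y.Y. Li and X. Yan proved $L^2$-asymptotic stability for the small solutions in a two-parameter subfamily, whose singularity on the axis is at most logarithmic. We prove that all small solutions in the full family are asymptotically stable under $L^2$-perturbations of any size, with no symmetry assumption, and we obtain algebraic decay rates. The new cases blow up like the inverse distance to the axis and have locally infinite energy. Smallness can be replaced by a variational condition, which is also necessary for the energy inequality except in the borderline case.
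\end{abstract}

\section{Introduction}\label{sec_1}

We are concerned with solutions of the stationary Navier-Stokes equations
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0
\end{equation}
in $\R^3\setminus Z$, where $Z$ is the $x_3$-axis. A solution is $(-1)$-homogeneous if $\lambda u(\lambda x)=u(x)$ for all $\lambda>0$. We use spherical coordinates $(r,\theta,\phi)$ with frame $(e_r,e_\theta,e_\phi)$, and write
\[
x'=(x_1,x_2),\qquad \rho=|x'|=r\sin\theta,\qquad e_\rho=(x',0)/\rho,\qquad y=\cos\theta .
\]
A field is axisymmetric if its components in this frame do not depend on $\phi$. Its $e_\phi$-component is the swirl.

The classical examples are the solutions of Landau \cite{La}. By a theorem of \v{S}ver\'ak \cite{Sv}, they are the only nonzero $(-1)$-homogeneous solutions smooth in $\R^3\setminus\{0\}$. L. Li, Y.Y. Li and X. Yan \cite{LLY1,LLY2,LLY3} studied the axisymmetric ones in $C^\infty(\R^3\setminus Z)$. Those without swirl are
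\begin{equation}\label{eq_u}
u^{c,\gamma}=\frac{U(y)}{\rho}\,e_\theta+V,\qquad V:=\frac{U'(y)}{r}\,e_r,
\end{equation}
where $U$ solves, on $(-1,1)$,
\begin{equation}\label{eq_R}
(1-y^2)U'+2yU+\tfrac12U^2=P(y):=c_1(1-y)+c_2(1+y)+c_3(1-y^2),\qquad U(0)=\gamma .
\end{equation}
Let $I\subset\R^4$ be the set of $(c,\gamma)$ for which $U$ exists on all of $(-1,1)$. This set is determined in \cite{LLY2}, where it is also shown that $U\in C[-1,1]$ for every $(c,\gamma)\in I$. We put $|(c,\gamma)|=\max\{|c_1|,|c_2|,|c_3|,|\gamma|\}$. For small parameters there are three types of solutions, see \cite{LYs}. Type I, $c=0$, consists of Landau solutions. Type II, $c_1=c_2=0\ne c_3$, has a logarithmic singularity on $Z$. Type III, $(c_1,c_2)\neq0$, is the generic one. Here $|u^{c,\gamma}|$ is comparable to $1/\rho$ near at least one half-axis, so $u^{c,\gamma}\notin L^2_{loc}$.

Small Landau solutions are asymptotically stable under arbitrary $L^2$-perturbations by Karch and Pilarczyk \cite{KP}. Li and Yan \cite{LY} proved the same for small solutions of Type II, using an anisotropic Hardy inequality. For $L^3$-perturbations of these two types see \cite{LZZ,ZZ}. Flows which are small in $L^{3,\infty}$ are treated by Karch, Pilarczyk and Schonbek \cite{KPS}, and Hishida and Schonbek \cite{HS} found their decay rates for data in $L^p\cap L^2$, $1\le p<2$. This class contains Type II \cite{BP} but not Type III.

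To our knowledge the only stability result for Type III in $\R^3$ is that of Bradshaw and Palmer \cite{BP}. For a subclass, which they call Type II.5, they prove decay of those \emph{axisymmetric} weak perturbations which satisfy both a strong and a generalized energy inequality. These inequalities are hypotheses of their theorem. They observe that a source on the axis contributes to the energy balance with a good sign, and that a sink contributes with a bad sign and might cause instability. In this paper we treat arbitrary perturbations, we construct the solutions, and we allow sinks as well as sources.

For a closed set $\Gamma\subset Z$, let $\D(\Gamma)$ be the space of divergence free fields in $C_c^\infty(\R^3\setminus\Gamma)$. For $u$ smooth in $\R^3\setminus Z$, define
\begin{equation}\label{eq_kappa}
\kappa(u):=\sup_{0\ne\varphi\in\D(Z)}\frac{\int_{\R^3}(\varphi\cdot\nabla\varphi)\cdot u\,dx}{\|\nabla\varphi\|_2^2}.
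\end{equation}
Concentrating $\varphi$ at a point shows that $\kappa(u)\in[0,\infty]$. Let
\[
a_+:=U(1),\qquad a_-:=-U(-1),\qquad a(x_3):=a_\pm\ \text{ for }\pm x_3>0 .
\]

\begin{prop}\label{prop_1}
(i) If $|(c,\gamma)|\le 1/60$, then $(c,\gamma)\in I$ and $\kappa(u^{c,\gamma})\le56|(c,\gamma)|<1$.

(ii) If $(c,\gamma)\in I$ and $\kappa(u^{c,\gamma})<1$, then $\rho|u^{c,\gamma}|$ is bounded, $a_+=2\sqrt{1+c_2}-2$, $a_-=2\sqrt{1+c_1}-2$, and
\begin{equation}\label{eq_flux}
-\int_{\R^3}u^{c,\gamma}\cdot\nabla g\,dx=2\pi\int_Z ag\,dx_3,\qquad g\in C_c^\infty(\R^3).
\end{equation}
\end{prop}

Thus the upper half-axis is a source if $c_2>0$ and a sink if $c_2<0$, and $c_1$ plays the same role for the lower one. We denote by $\Sigma$ the union of the closed half-axes which are sinks. It is empty, a half-axis, or $Z$.

A perturbation $w$ of a stationary solution $u$ satisfies
\begin{equation}\label{eq_w}
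\left\{\begin{aligned}
&w_t-\Delta w+\dive(w\otimes w+u\otimes w+w\otimes u)+\nabla q=0,\\
&\dive w=0,\qquad w(0)=w_0 .
\end{aligned}\right.
\end{equation}
We write $(\cdot,\cdot)$ for the inner product of $L^2(\R^3)$, and use the subscript $\sigma$ for spaces of fields which are divergence free in all of $\R^3$. Set
\[
b(v,\varphi):=-\int_{\R^3}\big[(u\cdot\nabla\varphi)\cdot v+(v\cdot\nabla\varphi)\cdot u\big]dx,\qquad L(v,\varphi):=(\nabla v,\nabla\varphi)+b(v,\varphi).
\]
If $\rho|u|$ is bounded, these forms are bounded on $H^1\times H^2$, see (\ref{eq_b}). A \emph{weak solution of (\ref{eq_w}) in $\R^3\setminus\Gamma$} is a field
\[
w\in X:=L^\infty(0,\infty;L^2_\sigma(\R^3))\cap L^2(0,\infty;\dot H^1_\sigma(\R^3)),
\]
weakly continuous in $L^2$, with $w(0)=w_0$ and
\begin{equation}\label{eq_weak}
(w(t)-w(s),\varphi)+\int_s^t\big[L(w,\varphi)-(w\otimes w,\nabla\varphi)\big]d\tau=0,\qquad \varphi\in\D(\Gamma),\quad 0\le s\le t .
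\end{equation}
We take $\Gamma=\Sigma$. The equation is then imposed across the sources, while a sink may absorb the momentum which reaches it. If $c_1=c_2=0$, then $\Sigma=\emptyset$ and this is the problem of \cite{LY}. As in \cite{KP}, the energy inequality is understood in the form
\begin{equation}\label{eq_E}
\|w(t)\|_2^2+2\nu\int_s^t\|\nabla w\|_2^2\,d\tau\le\|w(s)\|_2^2\qquad\text{for $s=0$, a.e. $s>0$, and all $t\ge s$.}
\end{equation}

\begin{thm}\label{thmE}
Let $u=u^{c,\gamma}$, where $|(c,\gamma)|\le1/60$ or, more generally, $(c,\gamma)\in I$ and $\kappa(u)<1$. For every $w_0\in L^2_\sigma(\R^3)$, problem (\ref{eq_w}) has a weak solution in $\R^3\setminus\Sigma$ which satisfies (\ref{eq_E}) with $\nu=1-\kappa(u)$.
\end{thm}

\begin{thm}\label{thmW}
Let $u$ be as in Theorem \ref{thmE}, and let $w$ be any weak solution of (\ref{eq_w}) in $\R^3\setminus\Sigma$ which satisfies (\ref{eq_E}) for some $\nu>0$.

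(i) We have $\lim_{t\to\infty}\|w(t)\|_2=0$.

(ii) If also $w_0\in L^p(\R^3)$, $\frac65\le p<2$, then
\begin{equation}\label{eq_rate}
\|w(t)\|_2\le C(1+t)^{-\frac32(\frac1p-\frac12)},\qquad t\ge0,
\end{equation}
where $C$ depends only on $(c,\gamma)$, $\nu$, $p$, $\|w_0\|_p$ and $\|w_0\|_2$.

(iii) There is an absolute constant $\mu_1\in(0,1/120]$ such that, if $|(c,\gamma)|\le\mu_1$, $c_1,c_2\ge0$ and $\nu\ge\frac12$, then (ii) holds for all $1\le p<2$.
\end{thm}

The solutions of Theorem \ref{thmE} have $\nu\ge\frac12$ when $|(c,\gamma)|\le1/120$. The next theorem shows that, apart from the case $\kappa(u)=1$, the hypothesis of Theorem \ref{thmE} cannot be weakened.

\begin{thm}\label{thmS}
Let $u\in C^\infty(\R^3\setminus Z)$ solve (\ref{NS}).

(i) If $\kappa(u)>1$, there is $\varphi\in\D(Z)$ such that, for $w_0=\lambda\varphi$ with any $\lambda\neq0$, no weak solution in $\R^3\setminus Z$ satisfies $\|w(t)\|_2\le\|w_0\|_2$ for all small $t$.

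(ii) If $u$ is $(-1)$-homogeneous and axisymmetric with nonzero swirl, and $\rho|u|$ is bounded, then $\kappa(u)=\infty$.

(iii) For the line source or sink $u=ae_\rho/\rho$, $a\in\R$, which is (\ref{eq_u}) with $U=ay$, we have $\kappa(u)\le|a|$, with equality if $a\le0$.
\end{thm}

If $\sup\rho|u^{c,\gamma}|$ is small, then so is $|(c,\gamma)|$, by (\ref{eq_R}). Hence \emph{a $(-1)$-homogeneous axisymmetric solution with $\sup\rho|u|$ small admits weak perturbations satisfying (\ref{eq_E}) for all $w_0\in L^2_\sigma$ if and only if it has no swirl.} For $u=ae_\rho/\rho$, Theorems \ref{thmE} and \ref{thmW} apply when $|a|<1$, and the conclusion of Theorem \ref{thmE} is false when $a<-1$.

Hardy's inequality with weight $\rho^{-2}$ is false, so the numerator in (\ref{eq_kappa}) cannot be estimated by taking absolute values. We use instead the following inequality.

\begin{thm}\label{thmH}
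For $f\in L^\infty(0,\pi)$ and $v\in C_c^\infty(\R^3,\R^3)$,
\[
\Big|\int_{\R^3}\frac{f(\theta)}{\rho}\,e_\theta\cdot\big(v\cdot\nabla v-v\dive v\big)dx\Big|\le2\|f\|_\infty\|\nabla v\|_2^2 .
\]
\end{thm}

Up to the value of the constant this is an instance of the div-curl estimate of \cite{CLMS}, and we give an elementary proof. The idea of using such a cancellation comes from planar exterior flows. There Russo \cite{Ru} proved the analogue of the upper bound in Theorem \ref{thmS}(iii). Guillod \cite{Gu} proved stability under the analogue of $\kappa<1$, and showed that this condition fails for the rotating flow $e_\phi/\rho$.

In \cite{KP,LY,Gu} the form $L$ is bounded on $H^1_\sigma\times H^1_\sigma$, and the proofs rest on the analytic semigroup which it generates. Here the singular line lies inside the fluid, and Theorem \ref{thmH} does not control the transport term in $L$. That term produces $\pi\int_Za|w|^2$ in the energy balance, which is negative on a sink and is not defined on $H^1$. Our main step is Proposition \ref{prop_G}: every $H^1$ solution of the stationary linearized problem in $\R^3\setminus\Sigma$ nevertheless obeys the coercive energy estimate. We apply it to time averages of $w$, in place of a semigroup.

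\begin{rmk}
Theorem \ref{thmW}(i) holds for every $u$ with $\rho|u|$ bounded, even if the equation is imposed only in $\R^3\setminus Z$, see Proposition \ref{prop_D}. This removes the axisymmetry and the generalized energy inequality from the theorem of \cite{BP} on Type II.5 solutions. On the other hand, Theorem \ref{thmS} does not assert instability. We do not know whether small solutions with swirl attract all $L^2$-perturbations in a non-monotone way, nor whether (\ref{eq_rate}) holds for $p<\frac65$ in the presence of a sink.
\end{rmk}

Section \ref{sec_2} contains the estimates of $u^{c,\gamma}$. Theorem \ref{thmH} and Proposition \ref{prop_1} are proved in Section \ref{sec_3}, and the linearized operator is studied in Section \ref{sec_4}. Theorems \ref{thmE}, \ref{thmW} and \ref{thmS} are proved in Sections \ref{sec_5}, \ref{sec_6} and \ref{sec_7}.

\section{Estimates of the solutions $u^{c,\gamma}$}\label{sec_2}

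Replacing $U(y)$ by $-U(-y)$ exchanges $c_1$ with $c_2$ and $a_+$ with $a_-$, and changes the sign of $\gamma$. It is therefore enough to argue for $0\le y<1$. Differentiation of (\ref{eq_R}) gives
\begin{equation}\label{eq_R2}
(1-y^2)U''+UU'=P'-2U .
\end{equation}

\begin{lem}\label{lem_U}
Let $(c,\gamma)\in I$. Then $(1-y^2)U'\to0$ as $y\to\pm1$, and
\begin{equation}\label{eq_urho}
\rho\,u^{c,\gamma}\cdot e_\rho=(1-y^2)U'+yU
\end{equation}
is bounded and tends to $a_\pm$ as $y\to\pm1$. If $a_+,a_->-1$, there are $\sigma\in(0,1)$ and $C$ such that $|U'|\le C(1-y^2)^{-\sigma/2}$, that is, $|V|\le Cr^{\sigma-1}\rho^{-\sigma}$.
\end{lem}
\begin{proof}
By (\ref{eq_R}), $(1-y^2)U'$ has a limit at $y=1$. The limit is zero because $U$ is bounded. Formula (\ref{eq_urho}) follows from (\ref{eq_u}). Choose $\sigma\in(0,1)$ with $\sigma>-a_\pm$. Near $y=1$ we have $U+\sigma y\ge0$, so (\ref{eq_R2}) gives, almost everywhere,
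\[
\frac{d}{dy}\big[(1-y^2)^{\frac\sigma2}|U'|\big]\le(1-y^2)^{\frac\sigma2-1}\big[|P'-2U|-(U+\sigma y)|U'|\big]\le C(1-y^2)^{\frac\sigma2-1}.
\]
The right side is integrable.
\end{proof}

\begin{lem}\label{lem_small}
If $\mu:=|(c,\gamma)|\le1/60$, then $(c,\gamma)\in I$, $|U|\le4\mu$ and $|V|\le12\sqrt2\,\mu\,(r\rho)^{-1/2}$.
\end{lem}
\begin{proof}
We may assume $\mu>0$. As long as $U$ exists,
\[
U(y)=(1-y^2)\Big[\gamma+\int_0^y\frac{P-\frac12U^2}{(1-s^2)^2}\,ds\Big].
\]
We have $|P|\le3\mu$ and $\int_0^y(1-s^2)^{-2}ds\le y/(1-y^2)$. If $|U|\le4\mu$ on $[0,y]$, it follows that
\[
|U(y)|\le\mu(1-y^2)+(3\mu+8\mu^2)y\le3\mu+8\mu^2<4\mu .
\]
Hence $U$ exists on $[0,1)$ and $|U|\le4\mu$.

Let $y=\tanh s$ and $W(s)=U'(y)$. Then $|W(0)|\le4\mu$ by (\ref{eq_R}), and $|dW/ds|\le4\mu(|W|+3)$ by (\ref{eq_R2}). So $|W|\le(3+4\mu)e^{4\mu s}-3\le4\mu(1+3s)e^{4\mu s}$. Since $(1-y^2)^{1/4}\le\sqrt2e^{-s/2}$,
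\[
(1-y^2)^{1/4}|U'|\le4\sqrt2\,\mu\max_{s\ge0}(1+3s)e^{-13s/30}=4\sqrt2\,\mu\cdot\tfrac{90}{13}e^{-77/90}\le12\sqrt2\,\mu .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmH} and Proposition \ref{prop_1}}\label{sec_3}

\noindent\emph{Proof of Theorem \ref{thmH}}:
Derivatives and averages below act on the Cartesian components of $v$. When $v\cdot\nabla v$ and $\dive v$ are expanded in the frame $(e_r,e_\theta,e_\phi)$, the terms with $\partial_\theta v$ cancel in the $e_\theta$-component, and
\[
e_\theta\cdot(v\cdot\nabla v-v\dive v)=(v\times\partial_rv)\cdot e_\phi+\rho^{-1}(\partial_\phi v\times v)\cdot e_r .
\]
Write $v=\bar v+\tilde v$, where $\bar v(r,\theta)$ is the mean of $v$ over $\phi$. We have $dx/\rho=r\,dr\,d\theta\,d\phi$. Fix $\theta$, and let $\iint$ denote integration with respect to $dr\,d\phi$. The term $(\bar v\times\partial_r\bar v)\cdot e_\phi$ has mean zero in $\phi$. Integrating the term with $\bar v\times\partial_r\tilde v$ by parts in $r$, we get
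\[
\iint r\,(v\times\partial_rv)\cdot e_\phi=\iint r\,\big(\tilde v\times\partial_r(\tilde v+2\bar v)\big)\cdot e_\phi-\iint(\bar v\times\tilde v)\cdot e_\phi .
\]
Since $\partial_\phi e_r=\sin\theta\,e_\phi$, an integration by parts in $\phi$ gives
\[
\iint\frac r\rho(\partial_\phi v\times v)\cdot e_r=\iint\frac r\rho(\partial_\phi v\times\tilde v)\cdot e_r+\iint(\bar v\times\tilde v)\cdot e_\phi .
\]
Add the two identities, multiply by $f(\theta)$ and integrate in $\theta$. Let $A=\|\rho^{-1}\partial_\phi v\|_2$ and $B=\|\partial_rv\|_2$. Wirtinger's inequality gives $\|\tilde v/\rho\|_2\le A$, and orthogonality gives $\|\partial_r(\tilde v+2\bar v)\|_2\le2B$. So the integral in the theorem is bounded by $\|f\|_\infty A(2B+A)\le2\|f\|_\infty(A^2+B^2)$.
\qed

\medskip
We also need lower bounds for $\kappa$. The second one below is a variant of the planar observation in \cite{Gu}.

\begin{lem}\label{lem_low}
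Let $u\in C^\infty(\R^3\setminus Z)$. Suppose that $\rho u\cdot e_\rho\to a_0$ and $\rho u\cdot e_\phi\to\alpha$ as $\rho\to0$, uniformly for $x_3$ in some open interval, where $a_0$ and $\alpha$ are constants. Then $\kappa(u)\ge-a_0$. If $\alpha\ne0$, then $\kappa(u)=\infty$.
\end{lem}
\begin{proof}
Let $\psi\in C_c^\infty(\R^2\setminus\{0\},\R^2)$ be divergence free, and let $g$ be a test function on the interval with $\|g\|_2=1$. Insert $\varphi=(g(x_3)\psi(x'/\epsilon),0)$ in (\ref{eq_kappa}) and let $\epsilon\to0$. This gives $\kappa(u)\ge N/\|\nabla\psi\|_2^2$, where
\[
N=\int_{\R^2}(\psi\cdot\nabla\psi)\cdot\frac{a_0e_\rho+\alpha e_\phi}{\rho}\,dx'=\int_{\R^2}\frac{a_0(\psi_\rho^2-\psi_\phi^2)+2\alpha\psi_\rho\psi_\phi}{\rho^2}\,dx' .
\]
Let $s=\ln\rho$ and $f,h\in C_c^\infty(\R)$. For $\psi=f(\lambda s)e_\phi$ the quotient is $-a_0\int f^2/\int(f^2+\lambda^2f'^2)$, which tends to $-a_0$ as $\lambda\to0^+$.

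For $\psi=\nabla^\perp[\rho(f(s)\cos\phi+h(s)\sin\phi)]$ we compute
\begin{align*}
\|\nabla\psi\|_2^2&=\pi\int\big(f''^2+h''^2+4f'^2+4h'^2\big)ds,\\
N&=\pi\int\big[2\alpha(fh'-hf')-a_0(f'^2+h'^2)\big]ds .
\end{align*}
If $\alpha\neq0$, choose $f,h$ with $\alpha\int(fh'-hf')>0$ and replace them by $f(\lambda s),h(\lambda s)$. This integral does not change, while all the others tend to zero as $\lambda\to0^+$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{prop_1}}:
(i) We need an explicit constant in the inequality of \cite{LY} with weight $1/(r\rho)$. Since $\dive((e_\rho+e_r)/r)=\frac1{r\rho}-\frac\rho{r^3}+\frac1{r^2}\ge\frac1{r\rho}$, integration by parts and the classical Hardy inequality give
\[
\int\frac{|\varphi|^2}{r\rho}\,dx\le4\|\varphi/r\|_2\|\nabla\varphi\|_2\le8\|\nabla\varphi\|_2^2 .
\]
By Lemma \ref{lem_small}, $\|\,|V|\varphi\|_2\le48\mu\|\nabla\varphi\|_2$. Theorem \ref{thmH} with $f=U(\cos\theta)$ now yields $\kappa(u^{c,\gamma})\le8\mu+48\mu$.

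(ii) Lemmas \ref{lem_U} and \ref{lem_low} give $a_\pm\ge-\kappa(u^{c,\gamma})>-1$. So $\rho|u^{c,\gamma}|$ is bounded, by Lemma \ref{lem_U}. Letting $y\to\pm1$ in (\ref{eq_R}) we find $(a_++2)^2=4(1+c_2)$ and $(a_-+2)^2=4(1+c_1)$, which determines $a_\pm$. Finally, $-\int_{\rho>\epsilon}u^{c,\gamma}\cdot\nabla g=\int_{\rho=\epsilon}g\,u^{c,\gamma}\cdot e_\rho$, and (\ref{eq_flux}) follows from (\ref{eq_urho}) by dominated convergence.
\qed

\section{The linearized operator near the axis}\label{sec_4}

Let $J_\delta$ be convolution with a standard radial mollifier supported in $B_\delta$, and let $\|v\|_*:=\|\rho^{-1/2}v\|_2$. We have
\begin{equation}\label{eq_star}
\|v\|_*^2\le2\|v\|_2\|\nabla v\|_2,\qquad \|v\|_{L^2(Z)}^2\le C\|v\|_2\|\nabla^2v\|_2 .
\end{equation}
The first inequality comes from $\dive e_\rho=1/\rho$. The second is Agmon's inequality in $\R^2$, integrated in $x_3$. If $\rho|u|\le M$, then
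\begin{equation}\label{eq_b}
|b(v,\varphi)|\le2M\|v\|_*\|\nabla\varphi\|_*\le CM\|v\|_{H^1}\|\nabla\varphi\|_{H^1}.
\end{equation}
In that case (\ref{eq_weak}) extends to all $\varphi$ in $\overline{\D}(\Gamma)$, the closure of $\D(\Gamma)$ in $H^2$. Note that $\overline\D(\emptyset)=H^2_\sigma$.

\begin{lem}\label{lem_cut}
Let $\Gamma$ be $Z$ or a closed half-axis, and let $\Gamma_\delta=\{x:\dist(x,\Gamma)<\delta\}$. Fix a smooth function $0\le\chi\le1$ with bounded derivatives, equal to $1$ on $\Gamma_1$ and to $0$ outside $\Gamma_2$, and let $\chi_\delta=\chi(\cdot/\delta)$. There are linear maps $K_\delta:L^2_\sigma\to H^2_\sigma$ such that $K_\delta v=J_\delta v$ on $\Gamma_\delta$, $K_\delta v=0$ outside $\Gamma_{2\delta}$, $K_\delta v=\chi_\delta J_\delta v$ on $Z$, $J_\delta v-K_\delta v\in\overline\D(\Gamma)$, and
\begin{equation}\label{eq_K}
\|\nabla^kK_\delta v\|_2\le C\delta^{-k}\|v\|_{L^2(\Gamma_{3\delta})},\qquad k=0,1,2 .
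\end{equation}
\end{lem}
\begin{proof}
For a smooth divergence free field $g$, let
\[
A[g](x)=\int_0^1\big(-tx_2g_3,\ tx_1g_3,\ x_2g_1-x_1g_2\big)dt,
\]
where the $g_i$ are evaluated at $(tx',x_3)$. Then $A[g]=0$ on $Z$. Using $\dive g=0$ one finds
\[
\curl A[g]=\int_0^1\frac{d}{dt}\big(tg_1,\ tg_2,\ t^2g_3\big)dt=g .
\]
Define $K_\delta v=\curl(\chi_\delta A[J_\delta v])$. The three identities are clear. By scaling it suffices to prove (\ref{eq_K}) for $\delta=1$. If $x\in\Gamma_2$, the points $(tx',x_3)$, $0\le t\le 1$, lie in $\Gamma_2\cap B_2(x)$. Hence $|\nabla^kK_1v(x)|\le C\|v\|_{L^2(\Gamma_3\cap B_3(x))}$, and (\ref{eq_K}) follows by squaring and integrating. If $v\in\D(\emptyset)$, then $J_\delta v-K_\delta v\in\D(\Gamma)$. The assertion for general $v$ follows by density.
\end{proof}

For $\Gamma=Z$ we write $T_R:=J_R-K_R$. Then $T_Rv\in\overline\D(Z)$, $T_Rv=0$ for $\rho<R$, and
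\begin{equation}\label{eq_T}
\|\nabla^kT_Rv\|_2\le CR^{-k}\|v\|_2\quad(k=0,1,2),\qquad\|v-T_Rv\|_2^2\le CR\|v\|_2\|\nabla v\|_2 .
\end{equation}
For the last bound we used $\|v\|^2_{L^2(Z_{3R})}\le3R\|v\|_*^2$. If $v\in\D(\emptyset)$, then $\|v\|_{L^2(Z_{3R})}=O(R)$. So the fields $T_Rv\in\D(Z)$ stay bounded in $H^1$ as $R\to0$, and converge weakly to $v$. Therefore $\D(Z)$ is dense in $H^1_\sigma$.

In the rest of this section $u$ is as in Theorem \ref{thmE}, and $\kappa=\kappa(u)$. We use the following case of \cite[Theorem 1.3]{LY}: for $0<\sigma<1$ and $v\in H^1(\R^3)$, one has $\|r^{\sigma-1}\rho^{-\sigma}v\|_2\le C\|\nabla v\|_2$. With Lemma \ref{lem_U} it gives
\begin{equation}\label{eq_V}
\|\,|V|v\|_2\le C\|\nabla v\|_2 .
\end{equation}

\begin{lem}\label{lem_b}
For $v\in H^2(\R^3,\R^3)$,
\begin{equation}\label{eq_b1}
b(v,v)\ge\pi\int_Za|v|^2-\kappa\|\nabla v\|_2^2-C\|\dive v\|_{H^1}\|v\|_{H^1}.
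\end{equation}
For $v,e\in H^2_\sigma$,
\begin{equation}\label{eq_b2}
\Big|b(v,e)-2\pi\int_Za\,v\cdot e\Big|\le C\|e\|_*\|\nabla v\|_*+\int|V||v||\nabla e| .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{eq_star}) and density, (\ref{eq_flux}) holds for $g=v\cdot e$ with $v,e\in H^2$. Thus
\[
b(v,v)=\pi\int_Za|v|^2-Q(v)-\int(u\cdot v)\dive v,\qquad Q(v):=\int u\cdot(v\cdot\nabla v-v\dive v).
\]
The term with $(u\cdot v)\dive v$ is bounded by $C\|v\|_*\|\dive v\|_*$. By Theorem \ref{thmH} and (\ref{eq_V}), $|Q(v)|\le C\|\nabla v\|_2^2$ on $H^2$. Polarization gives
\[
|Q(v)-Q(v')|\le C\|\nabla(v-v')\|_2\|\nabla(v+v')\|_2 .
\]
Since $\D(Z)$ is dense in $H^1_\sigma$, it follows that $Q(v')\le\kappa\|\nabla v'\|_2^2$ for all $v'\in H^2_\sigma$. Take $v'=\mathbb Pv$, where $\mathbb P$ is the Leray projection. As $\|\nabla v'\|_2\le\|\nabla v\|_2$ and $\|\nabla(v-v')\|_2=\|\dive v\|_2$, we obtain (\ref{eq_b1}).

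Next, $u-V=\nabla H$ with $H=\int_{\pi/2}^\theta U(\cos t)\,dt/\sin t\in W^{1,1}_{loc}(\R^3)$. For $v,e\in\D(\emptyset)$ we have $v\cdot\nabla e-e\cdot\nabla v=\curl(e\times v)$, whose product with $\nabla H$ has integral zero. Together with (\ref{eq_flux}) this gives
\[
b(v,e)=2\pi\int_Za\,v\cdot e+\int(u\cdot\nabla v)\cdot e-\int(e\cdot\nabla v)\cdot\nabla H-\int(v\cdot\nabla e)\cdot V .
\]
The identity extends to $H^2_\sigma$ by density, and implies (\ref{eq_b2}).
\end{proof}

\begin{prop}\label{prop_G}
Let $v\in H^1_\sigma$, and let $f$ and $F$ be a vector field and a matrix field in $L^2$. If $L(v,\varphi)=(f,\varphi)+(F,\nabla\varphi)$ for all $\varphi\in\D(\Sigma)$, then
\[
(1-\kappa)\|\nabla v\|_2^2\le(f,v)+(F,\nabla v).
\]
\end{prop}
\begin{proof}
Constants may depend on $v$, $f$ and $F$, and $o(1)$ refers to $\delta\to0$. Apply Lemma \ref{lem_cut} with $\Gamma=\Sigma$, and put
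\[
v_\delta=J_\delta v,\quad e=K_\delta v,\quad\varphi=v_\delta-e,\quad m=\delta^{-1}\|v\|_{L^2(\Sigma_{3\delta})},\quad n=\|v_\delta\|_{L^2(\Sigma)} .
\]
If $\Sigma=\emptyset$, we take $e$, $\chi_\delta$, $m$ and $n$ to be zero. The field $\varphi\in\overline\D(\Sigma)$ is an admissible test function. We do not know in advance that $m$ and $n$ stay bounded.

\emph{Step 1: $m\le C(1+n)$.} For $z\in\Sigma$, Poincar\'e's inequality gives
\[
\int_{B_{4\delta}(z)}|v|^2\le C\delta^3|v_\delta(z)|^2+C\delta^2\int_{B_{4\delta}(z)}|\nabla v|^2 .
\]
Integrate over $z\in\Sigma$. The length of $\Sigma\cap B_{4\delta}(x)$ is at most $8\delta$ for every $x$, and at least $\delta$ for $x\in\Sigma_{3\delta}$. Hence $m^2\le C(n^2+\|\nabla v\|_2^2)$.

\emph{Step 2: the error terms.} Since $v\in H^1$, we have
\[
\|v-v_\delta\|_2\le C\delta,\qquad\|\nabla(v-v_\delta)\|_2=o(1),\qquad\delta\|\nabla^2v_\delta\|_2=o(1).
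\]
Also $\|\nabla^ke\|_2\le C\delta^{1-k}m$ by (\ref{eq_K}). So (\ref{eq_star}) gives
\begin{align*}
\|v-v_\delta\|_*&=o(1)\delta^{1/2},&\|\nabla v_\delta\|_*&=o(1)\delta^{-1/2},\\
\|e\|_*&\le Cm\delta^{1/2},&\|\nabla e\|_*&\le Cm\delta^{-1/2}.
\end{align*}
By (\ref{eq_b}), $L(v-v_\delta,\varphi)=o(1)(1+m)$. The functions $\nabla v_\delta$ and $|V|v_\delta$ converge in $L^2$, the latter by (\ref{eq_V}). So their $L^2$ norms over $Z_{2\delta}$ tend to zero, as does that of $F$. Since $e$ vanishes outside $Z_{2\delta}$, we obtain, using (\ref{eq_b2}),
\begin{gather*}
L(v_\delta,e)=2\pi\int_Za\chi_\delta|v_\delta|^2+o(1)m,\\
(f,\varphi)+(F,\nabla\varphi)=(f,v)+(F,\nabla v)+o(1)(1+m).
\end{gather*}
Now write $L(v,\varphi)=L(v_\delta,v_\delta)-L(v_\delta,e)+L(v-v_\delta,\varphi)$. By (\ref{eq_b1}) and Step 1,
\begin{equation}\label{eq_G}
(f,v)+(F,\nabla v)\ge(1-\kappa)\|\nabla v\|_2^2+\pi\int_Za(1-2\chi_\delta)|v_\delta|^2-o(1)(1+n).
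\end{equation}

\emph{Step 3: the sign on the axis.} On $\Sigma$ we have $a<0$ and $\chi_\delta=1$, so $a(1-2\chi_\delta)=|a|$. On $Z\setminus\Sigma$ we have $a\ge0$, and $\chi_\delta=0$ unless $|x_3|\le2\delta$. Moreover,
\[
\int_{Z\cap\{|x_3|\le2\delta\}}|v_\delta|^2\le C\delta^{-2}\|v\|^2_{L^2(B_{3\delta})}\le C\|v\|^2_{L^6(B_{3\delta})}=o(1).
\]
So the last two terms of (\ref{eq_G}) are together at least $c_0n^2-o(1)(1+n)$, with $c_0>0$ independent of $\delta$. The lower limit of this quantity is nonnegative.
\end{proof}

\section{Proof of Theorem \ref{thmE}}\label{sec_5}

\emph{Step 1: approximation.} We use Leray's regularization \cite{Le}, with an absorption term on the sinks. Let
\[
b_1(v,\varphi):=b(v,\varphi)+2\pi\int_\Sigma|a|\,v\cdot\varphi .
\]
Then (\ref{eq_b1}) holds for $b_1$, with $|a|$ in place of $a$. For $0<\delta<1$ we seek $w=w^\delta$ with $w(0)=w_0$ and
\begin{equation}\label{eq_app}
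\langle w_t,\varphi\rangle+(\nabla w,\nabla\varphi)+(J_\delta w\cdot\nabla w,\varphi)+b_1(J_\delta w,J_\delta\varphi)=0,\qquad\varphi\in H^1_\sigma .
\end{equation}
The last term is a bounded bilinear form on $L^2$, and $(v,w)\mapsto J_\delta v\cdot\nabla w$ is bounded from $L^2_\sigma\times L^2$ to $H^{-1}$. So the contraction principle gives a solution in $C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$ with $w_t\in L^2(0,T;H^{-1})$, where $T$ depends only on $u$, $\delta$ and $\|w_0\|_2$. Taking $\varphi=w$, we get
\begin{equation}\label{eq_appE}
\|w(t)\|_2^2+2\int_s^t\Big[(1-\kappa)\|\nabla w\|_2^2+\pi\int_Z|a||J_\delta w|^2\Big]d\tau\le\|w(s)\|_2^2,\qquad0\le s\le t .
\end{equation}
In particular the solution is global.

\emph{Step 2: no energy escapes to infinity.} Let $0\le\zeta_0\le1$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Let $\zeta=\zeta_0(\cdot/N)$, $N\ge1$. We claim that
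\begin{equation}\label{eq_tail}
\|\zeta w(t)\|_2^2\le\|\zeta w_0\|_2^2+C_TN^{-1/2},\qquad0\le t\le T,
\end{equation}
for every $T$. In this step constants may depend on $\|w_0\|_2$, but not on $\delta$ or $N$.

Take $\varphi=\mathbb P(\zeta^2w)=\zeta^2w-k$ in (\ref{eq_app}), and let $v=J_\delta w$. The field $k$ is a gradient with $\dive k=w\cdot\nabla\zeta^2$. Hence
\[
\|k\|_2\le\|w\|_2,\qquad\|\nabla k\|_2\le CN^{-1}\|w\|_2,\qquad\|\nabla^2k\|_2\le CN^{-1}\|w\|_{H^1}.
\]
The first two terms of (\ref{eq_app}) equal $\frac12\frac d{dt}\|\zeta w\|_2^2+\|\nabla(\zeta w)\|_2^2-\|\,|\nabla\zeta|w\|_2^2$. The third equals $-\frac12\int|w|^2v\cdot\nabla\zeta^2+(v\cdot\nabla k,w)$, and is bounded by $CN^{-1}\|w\|_2\|w\|_4^2\le CN^{-1}\|w\|_{H^1}^2$.

For the fourth we use Friedrichs' commutator estimate $\|[J_\delta,g]f\|_{H^1}\le C\|\nabla g\|_\infty\|f\|_2$, and the identity $\partial_i[J_\delta,g]f=[J_\delta,g]\partial_if+[J_\delta,\partial_ig]f$. They give $J_\delta\varphi=\zeta^2v+e$, where $e=[J_\delta,\zeta^2]w-J_\delta k$ satisfies
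\[
\|e\|_2\le C\|w\|_2,\qquad\|\nabla e\|_{H^1}\le CN^{-1}\|w\|_{H^1}.
\]
By (\ref{eq_star}) and (\ref{eq_b}),
\[
|b_1(v,e)|\le CN^{-1/2}\Big(\|w\|_{H^1}^2+\int_Z|a||v|^2\Big).
\]
The product rule gives $|b_1(v,\zeta^2v)-b_1(\zeta v,\zeta v)|\le CN^{-1}\|v\|_*^2$. We also have $\|\dive(\zeta v)\|_{H^1}\le CN^{-1}\|w\|_{H^1}$ and, by the commutator estimate, $\|\nabla(\zeta v)\|_2\le\|\nabla(\zeta w)\|_2+CN^{-1}\|w\|_2$. So (\ref{eq_b1}) yields
\[
b_1(v,\zeta^2v)\ge-\kappa\|\nabla(\zeta w)\|_2^2-CN^{-1}\|w\|_{H^1}^2 .
\]
Since $\kappa<1$, these estimates add up to
\[
\frac d{dt}\|\zeta w\|_2^2\le CN^{-1/2}\Big(\|w\|_{H^1}^2+\int_Z|a||v|^2\Big),
\]
and (\ref{eq_tail}) follows from (\ref{eq_appE}).

\emph{Step 3: the limit.} Fix $\varphi\in\D(\Sigma)$. For small $\delta$, $J_\delta\varphi$ vanishes on $\Sigma$, so the absorption term is absent from (\ref{eq_app}). By (\ref{eq_b}) and (\ref{eq_appE}), $\frac d{dt}(w^\delta,\varphi)$ is bounded in $L^2(0,T)$. Since $\D(\Sigma)$ is dense in $L^2_\sigma$, there are a sequence $\delta\to0$ and a weakly continuous $w\in X$ such that $w^\delta(t)\rightharpoonup w(t)$ in $L^2$ for all $t\ge 0$, and $\nabla w^\delta\rightharpoonup\nabla w$ in $L^2(\R^3\times(0,\infty))$.

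By Rellich's theorem, $w^\delta(t)\to w(t)$ in $H^{-1}(B_N)$ for all $t$ and $N$. Dominated convergence and interpolation with the bound in $L^2(0,T;H^1)$ give convergence in $L^2(B_N\times(0,T))$. By (\ref{eq_tail}), the convergence holds in $L^2(\R^3\times(0,T))$. Also $J_\delta w^\delta\rightharpoonup w$ in $L^2(0,T;H^1)$ and $J_\delta\varphi\to\varphi$ in $H^2$. So (\ref{eq_app}) passes to the limit and gives (\ref{eq_weak}) with $\Gamma=\Sigma$. Along a subsequence, $w^\delta(s)\to w(s)$ in $L^2$ for $s=0$ and a.e. $s>0$. For such $s$, (\ref{eq_E}) follows from (\ref{eq_appE}) by weak lower semicontinuity.
\qed

\section{Proof of Theorem \ref{thmW}}\label{sec_6}

For $w$ satisfying (\ref{eq_E}), let
\[
E(t):=\sup_{\tau\ge t}\|w(\tau)\|_2^2,\qquad\Phi(t):=\int_0^t\|w\|_4^2\,d\tau .
\]
The function $E$ is nonincreasing, and $E(s)=\|w(s)\|_2^2$ for $s=0$ and a.e. $s$. For all $0\le s<t$,
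\begin{equation}\label{eq_EP}
2\nu\int_s^t\|\nabla w\|_2^2\,d\tau\le E(s)-E(t),\qquad\Phi(t)-\Phi(s)\le C(t-s)^{1/4}E(s).
\end{equation}
The first inequality follows from (\ref{eq_E}) by letting the initial time decrease to $s$. The second follows from the first and $\|w\|_4^2\le C\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}$.

Part (i) is contained in the next proposition. As in \cite{BP}, the smallness of $\int_s^\infty\|\nabla w\|_2^2$ takes the place of smallness of $u$.

\begin{prop}\label{prop_D}
Let $u$ be any measurable field with $\rho|u|$ bounded. If $w$ is a weak solution of (\ref{eq_w}) in $\R^3\setminus Z$ which satisfies (\ref{eq_E}) for some $\nu>0$, then $\|w(t)\|_2\to0$ as $t\to\infty$.
\end{prop}
\begin{proof}
Choose $t_j\to\infty$ with $E(t_j)=\|w(t_j)\|_2^2$ and $t_j\|\nabla w(t_j)\|_2^2\to0$, and let $\varphi_j=T_{\sqrt{t_j}}\,w(t_j)$. By (\ref{eq_T}), $\|w(t_j)-\varphi_j\|_2\to0$ and $\|\nabla^k\varphi_j\|_2\le Ct_j^{-k/2}$ for $k=0,1,2$. In particular $\varphi_j\rightharpoonup0$ in $L^2$. By (\ref{eq_star}) and (\ref{eq_b}),
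\[
|L(w,\varphi_j)|\le Ct_j^{-1/2}\|\nabla w\|_2+Ct_j^{-3/4}\|\nabla w\|_2^{1/2}.
\]
Fix $s$ and let $D_s=\int_s^\infty\|\nabla w\|_2^2$. From (\ref{eq_weak}) and H\"older's inequality,
\[
(w(t_j),\varphi_j)\le(w(s),\varphi_j)+C\big(D_s^{1/2}+D_s^{1/4}\big)+Ct_j^{-1/2}\Phi(t_j).
\]
Since $\Phi(t)\le Ct^{1/4}$, we get $\lim_{t\to\infty}E(t)\le C(D_s^{1/2}+D_s^{1/4})$. Now let $s\to\infty$.
\end{proof}

From now on $u$ and $w$ are as in Theorem \ref{thmW}. Let $\Lambda(h):=\|(1-h\Delta)^{-1/2}w_0\|_2$.

\begin{lem}\label{lem_rec}
There is $\vartheta\in(0,1)$, depending only on $u$ and $\nu$, such that
\[
E(t)\le\vartheta E(t-h)+\Lambda(h)^2+h^{-1}\Phi(t)^2,\qquad0<h\le t .
\]
\end{lem}
\begin{proof}
Constants here depend only on $u$ and $\nu$. Extend $w$ by zero to negative times, and let
\[
g(s)=\frac1h\int_{s-h}^sw\,d\tau,\qquad G(s)=\frac1h\int_{s-h}^sw\otimes w\,d\tau .
\]
Then $g(s)\in H^1_\sigma$, $g$ is Lipschitz with values in $L^2$, and $g(0)=0$. Young's convolution inequality gives $\int_0^t\|G\|_2^2\le h^{-1}\Phi(t)^2$. By (\ref{eq_weak}), for a.e. $s>0$,
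\[
(g',\varphi)+L(g,\varphi)=h^{-1}\mathbf 1_{\{s<h\}}(w_0,\varphi)+(G,\nabla\varphi),\qquad\varphi\in\D(\Sigma).
\]
Proposition \ref{prop_G} applies at each such time, and gives
\[
\frac12\frac d{ds}\|g\|_2^2+(1-\kappa)\|\nabla g\|_2^2\le h^{-1}\mathbf 1_{\{s<h\}}\Lambda(h)\big(\|g\|_2+h^{1/2}\|\nabla g\|_2\big)+\|G\|_2\|\nabla g\|_2 .
\]
Absorbing the gradient terms and integrating, we obtain
\begin{equation}\label{eq_g}
\sup_{0\le s\le t}\|g(s)\|_2^2\le C\big(\Lambda(h)^2+h^{-1}\Phi(t)^2\big).
\end{equation}

It remains to pass from the average $g$ to $w$. Let $R^2=Ah$, with $A\ge1$ to be chosen. For $s\in(t-h,t)$ with $w(s)\in H^1$, put $\varphi=T_Rw(s)$ and write
\[
\|w(s)\|_2^2=(w(s),w(s)-\varphi)+(w(s)-g(t),\varphi)+(g(t),\varphi).
\]
Since $|u|\le C/R$ on the support of $\varphi$, (\ref{eq_T}) gives
\[
|L(w(\tau),\varphi)|\le C\|w(\tau)\|_2\big(\|\Delta\varphi\|_2+R^{-1}\|\nabla\varphi\|_2\big)\le CR^{-2}\|w(\tau)\|_2\|w(s)\|_2 .
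\]
The middle term above is the mean of $(w(s)-w(\tau),\varphi)$ over $\tau\in(t-h,t)$, and we estimate it by (\ref{eq_weak}). Using (\ref{eq_T}) for the other two terms, we find
\[
\|w(s)\|_2\le C\Big[\big(R\|w(s)\|_2\|\nabla w(s)\|_2\big)^{1/2}+A^{-1}E(t-h)^{1/2}+h^{-1/2}\Phi(t)+\|g(t)\|_2\Big].
\]
By Young's inequality the first term in the bracket can be replaced by $R\|\nabla w(s)\|_2$. Square, and average over $s\in(t-h,t)$. By (\ref{eq_EP}) and (\ref{eq_g}),
\[
E(t)\le C_1\Big[A\big(E(t-h)-E(t)\big)+A^{-2}E(t-h)+\Lambda(h)^2+h^{-1}\Phi(t)^2\Big],
\]
with $C_1$ independent of $A$. Choose $A$ with $C_1A^{-2}\le\frac12$. The lemma follows with $\vartheta=(C_1A+\frac12)/(C_1A+1)$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmW}(ii)}:
Let $\beta=\frac32(\frac1p-\frac12)\in(0,\frac12]$. By the Sobolev embedding,
\[
\Lambda(h)\le h^{-\beta}\|w_0\|_{\dot H^{-2\beta}}\le Ch^{-\beta}\|w_0\|_p .
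\]
Fix $\epsilon\in(0,1-\vartheta)$ and take $h=\epsilon t$ in Lemma \ref{lem_rec}. Suppose that $0<\alpha\le\beta$ and $t^{-1}\Phi(t)^2\le Ct^{-2\alpha}$ for $t\ge1$. Then the finite quantity $S=\sup_{t\le T}t^{2\alpha}E(t)$ satisfies $S\le\frac{\vartheta}{1-\epsilon}S+C$, with $C$ independent of $T$. Hence $E(t)\le Ct^{-2\alpha}$.

Since $\Phi(t)\le Ct^{1/4}$, we may take $\alpha=\min\{\beta,\frac14\}$. If $\beta>\frac14$, this gives $E(t)\le Ct^{-1/2}$, and then (\ref{eq_EP}) gives $\Phi(\infty)\le C\sum_{j\ge0}2^{j/4}2^{-j/2}<\infty$. So we may take $\alpha=\beta$.
\qed

\medskip
\noindent\emph{Proof of Theorem \ref{thmW}(iii)}:
Let $1\le p<\frac65$, so that $\frac12<\beta\le\frac34$, and let $\mu=|(c,\gamma)|$. We write $C_0$ for absolute constants. Since $w_0\in L^{6/5}$, part (ii) gives $\int_0^t\|w\|_2^2\le C\ln(2+t)$. Now $\Sigma=\emptyset$, so (\ref{eq_weak}) holds for all $\varphi\in H^2_\sigma$, and we can use Schonbek's Fourier splitting \cite{Sc}. Let $\Pi_R$ be the projection onto the frequencies $|\xi|\le1/R$.

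The Cauchy-Schwarz inequality and the identity $\dive(\rho^{-1/2}e_\rho)=\frac12\rho^{-3/2}$ give
\[
\|\rho^{-1/4}v\|_2^2\le\|v\|_2\|v\|_*,\qquad\|\rho^{-3/4}v\|_2^2\le4\|v\|_*\|\nabla v\|_2 .
\]
By Lemma \ref{lem_small}, $\rho|u|\le C_0\mu$. Hence, for $\psi\in L^2_\sigma$ with $\|\psi\|_2=1$,
\[
|b(w,\Pi_R\psi)|\le C_0\mu\|\rho^{-1/4}w\|_2\|\rho^{-3/4}\nabla\Pi_R\psi\|_2\le C_0\mu R^{-7/4}\|w\|_2^{3/4}\|\nabla w\|_2^{1/4},
\]
and $|(w\otimes w,\nabla\Pi_R\psi)|\le C_0R^{-5/2}\|w\|_2^2$. So $\Pi_Rw$ solves the heat equation with a force whose $L^2$ norm is at most the sum of these two bounds. Since $\|\Pi_Rw_0\|_2\le CR^{-2\beta}$, we get for $s\le t$
\[
\|\Pi_Rw(s)\|_2\le CR^{-2\beta}+CR^{-5/2}\ln(2+t)+C_0\mu R^{-7/4}\int_0^t\|w\|_2^{3/4}\|\nabla w\|_2^{1/4}d\tau .
\]
Let $S=\sup_{t\le T}t^{2\beta}E(t)$ and $1\le t\le T$. By (\ref{eq_EP}) and $2\nu\ge1$, the part of the last integral over $(\tau,2\tau)$ is at most $\tau^{7/8}E(\tau)^{1/2}\le S^{1/2}\tau^{7/8-\beta}$. Summing over $\tau=2^{-j}t$, $j\ge1$, bounds the whole integral by $C_0S^{1/2}t^{7/8-\beta}$.

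Take $R^2=t/16$, and average the inequality $\|w(s)\|_2^2\le R^2\|\nabla w(s)\|_2^2+\|\Pi_Rw(s)\|_2^2$ over $s\in(t/2,t)$. This gives
\[
E(t)\le\tfrac18E(t/2)+(C+C_0\mu^2S)\,t^{-2\beta}.
\]
As $2^{2\beta}/8<\frac12$, we conclude that $S\le(\frac12+C_0\mu^2)S+C$. If $\mu_1$ is small, $S$ is bounded independently of $T$.
\qed

\section{Proof of Theorem \ref{thmS}}\label{sec_7}

(i) For $\varphi\in\D(Z)$ we have $L(\varphi,\varphi)=\|\nabla\varphi\|_2^2-\int(\varphi\cdot\nabla\varphi)\cdot u$. Choose $\varphi$ with $L(\varphi,\varphi)<0$, and let $w_0=\lambda\varphi$. Suppose that a weak solution satisfies $\|w(t)\|_2\le\|w_0\|_2$ for small $t$. By weak continuity, $w(t)\to w_0$ strongly in $L^2$ as $t\to0$. The expression $L(w,w_0)-(w\otimes w,\nabla w_0)$ is continuous in $w$ for the $L^2$ norm, and $(w_0\otimes w_0,\nabla w_0)=0$. So (\ref{eq_weak}) gives
\[
(w(t),w_0)=\|w_0\|_2^2-tL(w_0,w_0)+o(t)>\|w_0\|_2^2
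\]
for small $t>0$. This contradicts $\|w(t)\|_2\le\|w_0\|_2$.

\medskip
(ii) By \cite{LLY1}, see also \cite[Section 2.1]{LYs}, such a solution has the form
\[
u=\frac{U'(y)}re_r+\frac{U(y)}\rho e_\theta+\frac{W(y)}\rho e_\phi,\qquad(1-y^2)W''+UW'=0 .
\]
Since $\rho|u|$ is bounded, $|U'|\le C(1-y^2)^{-1/2}$. Hence $\rho u\cdot e_\rho=(1-y^2)U'+yU$ has finite limits as $y\to\pm1$. The function $W$ is bounded and not identically zero, and its equation shows that it is monotone. So it has a nonzero limit at one of the endpoints, and Lemma \ref{lem_low} applies on the corresponding half-axis.

\medskip
(iii) Lemma \ref{lem_low} gives $\kappa(u)\ge-a$. For $\varphi\in\D(Z)$ with cylindrical components $\varphi_\rho,\varphi_\phi,\varphi_3$,
\[
\int(\varphi\cdot\nabla\varphi)\cdot u\,dx=a\int\frac{\varphi_\rho^2-\varphi_\phi^2}{\rho^2}\,dx .
\]
Let $f,g,h$ be the $k$-th Fourier coefficients in $\phi$ of these three components. By Parseval's identity it suffices to show, for each $k$, that
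\begin{equation}\label{eq_mode}
\Big|\int\frac{|g|^2-|f|^2}{\rho^2}\Big|\le\int\Big[\frac{|ikf-g|^2+|f+ikg|^2+k^2|h|^2}{\rho^2}+|\partial_3f|^2\Big],
\end{equation}
where the measure is $\rho\,d\rho\,dx_3$. Indeed, the right side is part of the contribution of this mode to $\|\nabla\varphi\|_2^2$. If $|k|\ne1$, (\ref{eq_mode}) follows from $|ikf-g|^2+|f+ikg|^2\ge(|k|-1)^2(|f|^2+|g|^2)$.

If $|k|=1$, let $d=f+ikg$. Then $|g|^2-|f|^2=|d|^2-2\operatorname{Re}(d\bar f)$, and $\dive\varphi=0$ reads $d/\rho=-\partial_\rho f-\partial_3h$. Therefore
\[
-2\operatorname{Re}\int\frac{d\bar f}{\rho^2}=2\operatorname{Re}\iint(\partial_\rho f+\partial_3h)\bar f\,d\rho\,dx_3=-2\operatorname{Re}\int\frac h\rho\,\partial_3\bar f .
\]
The last expression is bounded by $\int(|h|^2/\rho^2+|\partial_3f|^2)$, which gives (\ref{eq_mode}).
\qed

\end{document}
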